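\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Log Fano manifolds with nef logarithmic tangent bundle}
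\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the logarithmic analogue of the Campana-Peternell conjecture: a
simple normal crossing log Fano pair with nef logarithmic tangent bundle is log
homogeneous. The proof is a reduction to the case of an empty boundary, which is
the subject of a recent preprint of Jiang and Li. We deduce a numerical
characterization of wonderful varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$ and let
$D=D_1+\dots+D_r$ be a reduced simple normal crossing divisor on $X$. The pair
$(X,D)$ is \emph{log homogeneous} if the bundle $T_X(-\log D)$ of vector fields
tangent to $D$ is generated by its global sections. This class was introduced by
Brion \cite{Bri07}. It contains flag manifolds, toric manifolds, the
compactifications of symmetric spaces of De Concini and Procesi \cite{DCP83}
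and, more generally, all wonderful varieties \cite{BB96}. Wonderful varieties
are in addition \emph{log Fano}, which means that $-(K_X+D)$ is ample.

When $D=0$, Campana and Peternell \cite{CP91} conjectured that homogeneity is a
numerical property: a Fano manifold with nef tangent bundle should be a flag
manifold. We refer to \cite{MOSWW15} for the history of this problem. The
conjecture was established up to dimension five by work of several authors
completed by Kanemitsu \cite{Kan17}. Recent preprints prove it in dimension six
\cite{OAI26} and, by Jiang and Li \cite[Corollary 37.2]{JL26}, in every
dimension. For $D\neq0$, the closest results that we know concern the flat case,
where $K_X+D$ is numerically trivial. Winkelmann \cite{Win04} described the
pairs whose logarithmic tangent bundle is trivial, and Druel and Lo Bianco
\cite{DLB22} those for which it is numerically flat. In both cases one finds
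toric bundles.

Here we treat the Fano case, for an arbitrary boundary.

\begin{thm}\label{thm:main}
Let $(X,D)$ be a simple normal crossing log Fano pair. If $T_X(-\log D)$ is nef,
then $(X,D)$ is log homogeneous.
\end{thm}

By \cite{Bri07}, it follows that $X\setminus D$ is a homogeneous space and that
$X$ is a spherical variety. In particular $X$ is rational.

The intersection $Z=D_1\cap\dots\cap D_r$ is a Fano manifold with nef tangent
bundle, possibly a point. Theorem~\ref{thm:main} is therefore the combination of
the theorem of Jiang and Li, applied to $Z$, with the next statement.

\begin{thm}\label{thm:reduction}
Let $(X,D)$ be a simple normal crossing log Fano pair such that $T_X(-\log D)$
is nef. If $Z$ is homogeneous, then $(X,D)$ is log homogeneous.
\end{thm}

The proof of Theorem~\ref{thm:reduction} does not use \cite{JL26}. In
particular, when $n-r\leq5$, Theorem~\ref{thm:main} only requires \cite{Kan17}.

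One would like to extend to $X$ the sections of $T_X(-\log D)$ over $Z$. The
difficulty is that the obstructions do not vanish. For a conic in the plane, the
vector fields of the conic extend, but the Euler field of its normal bundle does
not. We shall construct a finite reflection group acting on the sections over
$Z$, and show that the invariant ones extend. For a wonderful variety, this
recovers the little Weyl group. Our construction has to take place before any
group is known to act on $X$.

The same analysis singles out wonderful varieties. Recall that $X$ is
\emph{wonderful} with boundary $D$ if $Z$ is not empty and a connected
semisimple group acts on $X$ in such a way that the orbit closures are the
partial intersections of the $D_k$. We write $\nu(X,D)$ for the numerical
dimension of the tautological class on $\PP(T_X(-\log D))$.

\begin{thm}\label{thm:wonderful}
The manifold $X$ is wonderful with boundary $D$ if and only if $-(K_X+D)$ is
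ample, $T_X(-\log D)$ is nef, and $\nu(X,D)=2n-r-1$.
\end{thm}

The sufficiency of these conditions depends on \cite{JL26} in the same way as
Theorem~\ref{thm:main}.

Several ideas in the proof come from earlier work. The use of the symplectic
geometry of the cotangent bundle in the Campana-Peternell problem is explained in
\cite{MOSWW15}. Our model is Knop's description of the little Weyl group by
means of the moment map and of its toric fibers \cite{Kno90,Kno94}. Our
reflections are instances of Kollár's $\PP^1$-links \cite[Chapter 4]{Kol13}, and
the gluing of invariant sections along the strata imitates Fujino's admissible
sections \cite{Fuj00}. Rational curves of degree zero are produced as in
\cite{KMM94}, and the last step is Kawamata's method of minimal log canonical
centers.

It is natural to ask whether the log Fano hypothesis can be replaced by rational
connectedness of $X$. We do not answer this question. Ampleness of $-(K_X+D)$ is
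used to obtain a unique closed stratum and, in Lemma~\ref{lem:rank}, to control
the reflections.

Here is the plan of the paper. Section~\ref{sec:setup} describes the strata, the
Poisson structure of the logarithmic cotangent bundle, and its affinization map.
The general fibers of this map are studied in Section~\ref{sec:fibers}. In
Section~\ref{sec:weyl} we attach roots to the pair, and we use the Hodge index
theorem to prove that they are linearly independent. Section~\ref{sec:fields}
contains the extension argument and the proofs of the theorems. A few examples
are collected in Section~\ref{sec:summary}.

\section{Setup}\label{sec:setup}

Unless otherwise stated, $(X,D)$ is a simple normal crossing pair such that
$E=T_X(-\log D)$ is nef and $L=\det E=-(K_X+D)$ is ample.

\subsection{The strata}

For a subset $S$ of $\{1,\dots,r\}$, we set
\[ X_S=\bigcap_{k\notin S}D_k, \qquad\qquad
\partial X_S=\bigcup_{k\in S}X_{S\setminus k}. \]
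Thus $X_\emptyset=Z$, the largest stratum is $X$, and
$K_{X_S}+\partial X_S=-L|_{X_S}$. The first assertion of the following lemma is
known, see \cite{Fjt14}.

\begin{lem}\label{lem:strata}
Each $X_S$ is nonempty and connected, and $H^1(X_S,\cO)=0$. The manifold $Z$ is
Fano with nef tangent bundle.
\end{lem}

\begin{proof}
For a reduced divisor $D'\leq D$ we have $-D'=K_X+(D-D')+L$, and
$L+\epsilon(D-D')$ is ample for small $\epsilon$. By Kawamata-Viehweg vanishing,
$\cO_X(-D')$ has no higher cohomology. The Koszul resolution of $\cO_{X_S}$ now
gives $H^0(X_S,\cO)=\C$ and $H^1(X_S,\cO)=0$. Finally $-K_Z=L|_Z$, and $T_Z$ is a
quotient of $E|_Z$.
\end{proof}

If $x_k$ is a local equation of $D_k$, the field $x_k\partial/\partial x_k$
defines a canonical section $e_k$ of $E|_{D_k}$. There is an exact sequence of
vector bundles
\begin{equation}\label{eq:atiyah}
0\longrightarrow\bigoplus_{k\notin S}\cO_{X_S}e_k\longrightarrow E|_{X_S}
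\longrightarrow T_{X_S}(-\log\partial X_S)\longrightarrow0 .
\end{equation}
Let $\hat X_S\to X_S$ be the principal torus bundle defined by the line bundles
$\cO(D_k)|_{X_S}$, $k\notin S$. It has dimension $n$. Logarithmic vector fields
act on these line bundles, and this identifies $E|_{X_S}$ with the sheaf of
torus invariant vector fields on $\hat X_S$ that are tangent to the preimage of
$\partial X_S$. Hence
\[ V_S:=H^0(X_S,E) \]
is the Lie algebra of a connected linear algebraic group, namely the identity
component of the group of automorphisms of the torus bundle which preserve the
boundary.

\subsection{The logarithmic cotangent bundle}

\begin{nota}
We write $\pi:M_S\to X_S$ for the total space of $E^*|_{X_S}$, and $P_S$ for the
bundle of lines in $M_S$. The tautological class of $P_S$ is denoted by $\zeta$;
it is nef. The preimages of $\partial X_S$ are $\partial M_S$ and $\partial P_S$.
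Divisors on $X$ and their pullbacks are denoted by the same letter. We put
\[ R_S=\cO(M_S)=\bigoplus_{j\geq0}H^0(X_S,\Sym^jE), \]
so that $V_S$ is the part of degree one of $R_S$.
\end{nota}

Since $\det E=L$, we have
\begin{equation}\label{eq:canonical}
K_{M_S}+\partial M_S=0, \qquad\qquad K_{P_S}+\partial P_S=-n\zeta .
\end{equation}

Choose local coordinates on $X$, written $x_k$ for the equations of the boundary
components and $x_a$ for the others. The fields
$\xi_k=x_k\partial/\partial x_k$ and $\xi_a=\partial/\partial x_a$ are
coordinates on the fibers of $E^*$. The Lie bracket induces a Poisson bracket on
$E^*$, whose only nonzero values on pairs of coordinates are given by
\[ \{\xi_k,x_k\}=x_k, \qquad\qquad \{\xi_a,x_a\}=1 . \]
Each $M_S$ is a Poisson submanifold, on which the functions $e_k$, $k\notin S$,
commute with all local functions. For a function $f$ on $M_S$, the Hamiltonian
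field $H_f=\{f,\cdot\}$ is tangent to $\partial M_S$. For $k\in S$, its residue
along $M_{S\setminus k}$ is
\begin{equation}\label{eq:residue}
H_f(x_k)/x_k=\partial f/\partial\xi_k .
\end{equation}
The value of this residue on a stratum only depends on the restriction of $f$ to
that stratum.

Suppose that $\zeta$ is semiample on $P_S$. Then $R_S$ is a finitely generated
normal Poisson algebra, and the affinization map
\[ \mu_S:M_S\longrightarrow W_S:=\Spec R_S \]
is projective and surjective, with connected fibers. One fiber is the zero
section. Each of the others is finite and surjective over a fiber of
$P_S\to\Proj R_S$. For $S'\subset S$, the map $W_{S'}\to W_S$ is finite, by Stein
factorization.

\begin{defi}
The stratum $X_S$ is \emph{big} if $\zeta$ is big on $P_S$. It is \emph{fibered}
if $\zeta$ is semiample on $P_S$ and $\mu_S(M_{S\setminus k})=W_S$ for some
$k\in S$; such an index $k$ is called \emph{horizontal}. The stratum is
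\emph{good} if it is fibered, or if it is big and $\zeta$ is semiample on $P_S$.
In the latter case $\mu_S$ is birational.
\end{defi}

\begin{lem}\label{lem:horizontal}
Let $X_S$ be fibered and let $k$ be horizontal. A subspace of $V_S$ which
generates $E$ along $X_{S\setminus k}$ generates $E$ on $X_S$.
\end{lem}

\begin{proof}
Let $\eta\in M_S$ be a common zero of the subspace. The fiber of $\mu_S$ through
$\eta$ consists of common zeros and meets $M_{S\setminus k}$. So it meets the
zero section, and therefore is the zero section.
\end{proof}

\subsection{The closed stratum}

From now on we assume that $Z$ is homogeneous. Let $G$ be the simply connected
cover of the semisimple group $\Aut^0(Z)$, and $\fg_0$ its Lie algebra. Line
bundles on $Z$ have a unique $G$-linearization, so \eqref{eq:atiyah} gives an
equality of Lie algebras
\[ V_\emptyset=\fg_0\oplus\C e_1\oplus\dots\oplus\C e_r . \]
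These sections generate $E|_Z$. The restriction of
$M_\emptyset\to V_\emptyset^*$ to $T^*Z=\{e_1=\dots=e_r=0\}$ is the moment map of
a flag manifold, which is generically finite. Thus $Z$ is big and good.

Fix a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$. Let $z\in Z$
be the fixed point of $B$, and $\fp$ its isotropy Lie algebra. Let $\sigma_k$ be
the weight of $T$ on the normal line $\cO(D_k)_z$. We use the scalar product on
weights given by the Killing form, and denote by $\kappa\in\Sym^2\fg_0$ the
quadratic Casimir element, seen in $R_\emptyset$.

\begin{lem}\label{lem:closed}
We have $\kappa=\sum_{k,l}(\sigma_k,\sigma_l)e_ke_l$. If the weights $\sigma_k$,
$k\in U$, are linearly independent, then the Lie algebra
$\fg_0\oplus\bigoplus_{k\notin U}\C e_k$ generates $E|_Z$, and one of its Borel
subalgebras generates $E_z$.
\end{lem}

\begin{proof}
Up to a global sign, the value at $z$ of the section $p\in\fp$ is
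$\sum_k\sigma_k(p)e_k$. So the image in $\fg_0^*$ of a covector $\eta\in E_z^*$
restricts on $\fp$ to the character $\pm\sum_ke_k(\eta)\sigma_k$. Under the
Killing form, this image is the sum of the corresponding element of the Cartan
subalgebra and of an element of the nilradical of $\fp$. This gives the formula
for $\kappa$ at $z$, and everywhere by invariance.

For the second assertion, take the Borel subalgebra opposite to $B$. Its
nilradical spans $T_zZ$. The Lie algebra of $T$ and the $e_k$, $k\notin U$, span
the kernel of $E_z\to T_zZ$.
\end{proof}

\section{The fibers of the affinization map}\label{sec:fibers}

In this section we fix $S$, and we assume that $X_{S'}$ is good for every
$S'\subset S$, including $S$ itself.

\subsection{Toric structure}

Let $F$ be a general fiber of $\mu_S$ and $\partial F=F\cap\partial M_S$. By
generic smoothness and \eqref{eq:canonical}, $(F,\partial F)$ is a simple normal
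crossing pair with $K_F+\partial F=0$. The fiber $F$ only meets those $M_{S'}$
which dominate $W_S$. For such $S'$, the connected components of $F\cap M_{S'}$
are general fibers of $\mu_{S'}$.

\begin{prop}\label{prop:toric}
The fiber $F$ is a toric manifold, with toric boundary $\partial F$.
\end{prop}

\begin{proof}
Choose $S'\subset S$ minimal such that $M_{S'}$ dominates $W_S$. Then $X_{S'}$
is not fibered, so it is big, and $M_{S'}\to W_S$ is generically finite. This
map is a local isomorphism at any point $v\in F\cap M_{S'}$, and the $x_l$,
$l\in S\setminus S'$, are coordinates on $F$ at $v$.

For $k\in S\setminus S'$, the germ of $e_k$ at $v$ defines a holomorphic function
$c_k$ near $\mu_S(v)$ in $W_S$. Since $M_{S'}\to W_S$ is Poisson, $c_k$ commutes
with all local functions. The Hamiltonian fields $H_k$ of the functions
$c_k\circ\mu_S$ are therefore defined near $F$, commute with each other, and are
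tangent to $F$ and to $\partial F$. By \eqref{eq:residue},
\[ (H_k(x_l)/x_l)(v)=\delta_{kl}, \qquad k,l\in S\setminus S'. \]
The exterior product of the $H_k$ is thus a nonzero section of the trivial bundle
$-(K_F+\partial F)$. Hence the $H_k$ trivialize $T_F(-\log\partial F)$.

It follows that the algebraic group $\Aut^0(F,\partial F)$ is commutative, has
the same dimension as $F$, and is transitive on $F\setminus\partial F$. It fixes
$v$, and its action on $T_vF$ is an isogeny onto the diagonal torus. So it is a
torus.
\end{proof}

\subsection{Fibers of dimension one}

Assume now that the general fiber of $\mu_S$ is a curve $C$. By
Proposition~\ref{prop:toric}, $C$ is rational and meets $\partial M_S$
transversally at two points $p$ and $p'$.

\begin{lem}\label{lem:rank}
Let $q\in R_S$ be of degree two and Poisson central in $R_S$, with $H_q\neq0$.
View $q_x\in\Sym^2E_x$ as a map $E_x^*\to E_x$. Then for general $x\in X_S$, the
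composition $E_x^*\to E_x\to T_xX_S$ has rank at least two.
\end{lem}

\begin{proof}
The field $H_q$ is tangent to the fibers of $\mu_S$. Its projection at
$\eta\in E_x^*$ is twice the image of $\eta$ under the above composition. Since
$\pi$ contracts no complete curve, the generic rank is not zero.

Suppose that it is one. The images then form a line field on a dense open subset
of $X_S$. Fix a general point $x$. For general $\eta\in E_x^*$, the germ at
$\eta$ of the fiber $C_\eta$ through $\eta$ projects isomorphically onto the
germ of the integral curve through $x$. Choose a general basis
$\eta_1,\dots,\eta_n$ of $E_x^*$. The fiber product of the curves $C_{\eta_j}$
over $X_S$ contains a complete irreducible curve $C'$ through
$(\eta_1,\dots,\eta_n)$. The exterior product of the $n$ tautological sections of
$E^*$ over $C'$ is a nonzero section of the pullback of $L^{-1}$. This is
impossible because $L$ is ample.
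\end{proof}

\begin{prop}\label{prop:curve}
There is exactly one horizontal index $i\in S$, and $D_i\cdot C=2$. Put
$S'=S\setminus i$. Restriction identifies $R_S$ with the ring of invariants of a
graded Poisson involution $s$ of $R_{S'}$. The $(-1)$-eigenspace of $s$ in
$V_{S'}$ is the line spanned by
\[ \lambda=\sum_{k\notin S'}(D_k\cdot C)\,e_k . \]
Moreover $se_i=e_i-\lambda$, and $se_k=e_k$ for $k\notin S$.
\end{prop}

\begin{proof}
Let $i$ be horizontal and $S'=S\setminus i$. Restriction is an injective Poisson
homomorphism $R_S\to R_{S'}$, and $W_{S'}\to W_S$ is finite of degree
$D_i\cdot C\in\{1,2\}$.

If the degree is one, then $R_S=R_{S'}$ by normality, and $e_i$ extends to a
central element $f\in V_S$. The Hamiltonian field of $f^2$ has residue $2e_i$,
while $f^2$ has rank one. This contradicts Lemma~\ref{lem:rank}.

So both $p$ and $p'$ lie over $D_i$, and no other index is horizontal. Let $s$ be
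the Galois involution, so that $(sf)(p)=f(p')$. It preserves the grading and the
bracket, because derivations extend uniquely to a finite field extension. It
fixes $e_k$ for $k\notin S$, since these functions belong to $R_S$.

We compute $se_i$ by the residue theorem. The functions $e_k$, $k\notin S$, are
constant on $C$. The tautological section of $E^*$ over $C$ is locally of the form
\[ \sum_{k\notin S}e_k\,\frac{dx_k}{x_k}+\eta', \]
where $\eta'$ is a section of the pullback of $\Omega^1_{X_S}(\log\partial X_S)$.
It induces a local $1$-form on $C$, with residues $e_i(p)$ at $p$ and $e_i(p')$ at
$p'$. Choose nonzero rational sections of the bundles $\cO(D_k)|_C$, written
locally $u_k/x_k$. Then $\eta'+\sum_{k\notin S}e_k\,du_k/u_k$ does not depend on
the local equations, so it is a meromorphic form on $C$. Summing its residues, we
get
\[ e_i(p)+e_i(p')+\sum_{k\notin S}(D_k\cdot C)e_k=0 . \]
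This says that $se_i=e_i-\lambda$, and it follows that $s\lambda=-\lambda$.

The element $q=\lambda^2$ belongs to $R_S$ and is central. Its Hamiltonian field
has residue $4\lambda\neq0$. By Lemma~\ref{lem:rank}, $q_x$ is a squarefree
polynomial for general $x$. Let $f\in V_{S'}$ satisfy $sf=-f$. Then $f\lambda$
and $f^2$ are elements of degree two of $R_S$, and $(f\lambda)^2=f^2\cdot q$. So
$q_x$ divides $(f\lambda)_x$, that is, $f\lambda=cq$ for a rational function $c$
on $X_S$. As $q$ is not identically zero over $X_{S'}$, the function $c$ is
regular at the generic point of $X_{S'}$, where $f=c\lambda$. The section
$\lambda$ vanishes nowhere by \eqref{eq:atiyah}. Hence $c|_{X_{S'}}$ is regular,
and so it is constant.
\end{proof}

\section{The little Weyl group}\label{sec:weyl}

\subsection{A criterion for semiampleness}

\begin{nota}\label{nota:nu}
Let $S\neq\emptyset$, and suppose that all proper substrata of $X_S$ are good. We
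put $d=\dim P_S$ and fix an ample class $H$ on $P_S$. The components of
$\partial P_S$ are $B_k=P_{S\setminus k}$, $k\in S$. We denote by $\nu$ the
largest of the numerical dimensions of the classes $\zeta|_{B_k}$.
\end{nota}

\begin{lem}\label{lem:semiample}
In this situation, if $\zeta^{\nu+1}\cdot H^{d-\nu-1}=0$, then $X_S$ is fibered.
\end{lem}

\begin{proof}
For rational $\epsilon>0$, a multiple of the class
$\gamma_\epsilon=(\zeta+\epsilon H)^\nu H^{d-\nu-1}$ is represented by smooth
curves passing through a general point. When $\epsilon\to0$, we have
$\zeta\cdot\gamma_\epsilon\to0$ and, by \eqref{eq:canonical},
\[ -K_{P_S}\cdot\gamma_\epsilon\longrightarrow
\sum_kB_k\cdot\zeta^\nu H^{d-\nu-1}>0 . \]
The Miyaoka-Mori theorem \cite[II.5.8]{Kol96} gives, through a general point, a
rational curve $\ell$ with
\[ \zeta\cdot\ell\leq
2d\,\frac{\zeta\cdot\gamma_\epsilon}{-K_{P_S}\cdot\gamma_\epsilon}. \]
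For small $\epsilon$ this forces $\zeta\cdot\ell=0$. We thus have a dominating
family of rational curves of $\zeta$-degree zero. A general member is free, so
$-K_{P_S}\cdot\ell\geq2$, and $B_k\cdot\ell>0$ for some $k$.

After a generically finite base change, we may complete the family to a family
$\mathcal U\to\mathcal B$ of stable maps of genus zero, over a normal projective
variety. The evaluation $u:\mathcal U\to P_S$ is surjective. Since $\zeta$ is
nef, $u^*\zeta$ has degree zero on all components of all fibers. It is therefore
the pullback of a line bundle $\zeta'$ on $\mathcal B$. Some component of
$u^{-1}(B_k)$ maps onto $\mathcal B$, and $u^*\zeta$ is semiample on it.

Now a line bundle on a normal projective variety is semiample as soon as its
pullback by a surjective projective morphism is semiample \cite[1.20]{Fjt83}.
Using this twice, we see that $\zeta'$, and then $\zeta$, are semiample. The
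curves $\ell$ are contracted by $P_S\to\Proj R_S$, so $B_k$ meets the general
fiber of this map. Hence $k$ is horizontal.
\end{proof}

\subsection{The roots}

We define
\[ I=\{i:\ X_{\{i\}}\text{ is not big}\}. \]
Let $i\in I$. As $Z$ is big, Lemma~\ref{lem:semiample} shows that $X_{\{i\}}$ is
fibered, and the general fiber of $\mu_{\{i\}}$ is a curve $C_i$. We set
\[ a_{ik}=D_k\cdot C_i, \qquad\qquad \lambda_i=\sum_{k=1}^ra_{ik}e_k . \]
Proposition~\ref{prop:curve} provides an involution $s_i$ of $R_\emptyset$, whose
ring of invariants is $R_{\{i\}}$. For $f\in V_\emptyset$, the difference
$f-s_if$ is a multiple of the central element $\lambda_i$. So $s_i$ fixes the
derived algebra $\fg_0$ of $V_\emptyset$. In summary,
\begin{equation}\label{eq:reflection}
s_i|_{\fg_0}=\mathrm{id}, \qquad s_ie_i=e_i-\lambda_i, \qquad
s_ie_k=e_k\quad(k\neq i).
\end{equation}
In particular $s_i$ fixes $\kappa$. Substituting in the formula of
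Lemma~\ref{lem:closed}, we obtain
\begin{equation}\label{eq:cartan}
(\sigma_i,\sigma_i)\,a_{ik}=2(\sigma_i,\sigma_k), \qquad 1\leq k\leq r .
\end{equation}

\begin{lem}\label{lem:halfspace}
The weights $\sigma_i$, $i\in I$, lie in an open half-space bounded by a
hyperplane through the origin.
\end{lem}

\begin{proof}
Let $Y=X_{\{i\}}$. By \eqref{eq:reflection}, restriction identifies $V_{\{i\}}$
with $\fg_0\oplus\bigoplus_{k\neq i}\C e_k$. So $G$ acts on $Y$ and on $E|_Y$.

Suppose first that $\sigma_i=0$. The normal bundle of $Z$ in $Y$ is then trivial.
Since $H^1(Y,\cO)=0$, the divisor $Z$ is a fiber of a morphism $Y\to\PP^1$. The
semisimple group $G$ fixes a point of this $\PP^1$, so it preserves all the
fibers. It is transitive on $Z$, hence on the general fiber. Let $y\in Y$ be
general and let $T'$ be a maximal torus of its stabilizer, which is parabolic. The
nonzero weights of $T'$ on $E_y$ are its weights on $T_y(Gy)$, and they lie in an
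open half-space. The element $q=\lambda_i^2$ of $R_{\{i\}}$ is central, hence
$G$-invariant, so $q_y\in\Sym^2(E_y^{T'})$. But the image of $E_y^{T'}$ in $T_yY$
is a line. This contradicts Lemma~\ref{lem:rank}.

Thus $\sigma_i\neq0$. By Lemmas~\ref{lem:closed} and~\ref{lem:horizontal},
$V_{\{i\}}$ generates $E|_Y$. So $Y\setminus Z$ is an orbit, and $Z$ is the only
closed orbit of $G$ in $Y$. In particular $z$ is the only fixed point of $B$.

Embed $Y$ equivariantly in the space of lines of a $G$-module spanned by $Y$. Let
$\gamma$ be a cocharacter of $T$ which is negative on the roots of $B$. The points
of $Y$ lying in the lowest weight space of $\gamma$ form a nonempty closed
$B$-stable subset, which must contain $z$. The weights of $\gamma$ on $T_zY$ are
then nonnegative, so $\langle\sigma_i,\gamma\rangle\geq0$. This holds for all
$\gamma$ in an open chamber which does not depend on $i$. Since $\sigma_i\neq0$,
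the inequality is strict.
\end{proof}

The curves $C_i$ account numerically for all fibers of dimension one.

\begin{lem}\label{lem:edges}
In Proposition~\ref{prop:curve}, the horizontal index $i$ belongs to $I$, and
$\lambda|_Z=\lambda_i$. Consequently $D_k\cdot C=a_{ik}$ for all $k$.
\end{lem}

\begin{proof}
The element $q=\lambda^2$ is central in $R_S$. Hence the Hamiltonian field of its
restriction to $M_{\{i\}}$ is tangent to the fibers of $M_{\{i\}}\to W_S$. This
field is not zero, since its residue is $4\lambda|_Z$. As $W_{\{i\}}\to W_S$ is
finite, $\mu_{\{i\}}$ is not birational, and $i\in I$.

The function $q|_Z$ extends to $M_{\{i\}}$, so it is fixed by $s_i$. Thus
$s_i(\lambda|_Z)=\pm\lambda|_Z$. On the other hand
$s_i(\lambda|_Z)=\lambda|_Z-2\lambda_i$ by \eqref{eq:reflection}, and we conclude
that $\lambda|_Z=\lambda_i$. For the last assertion, compare coefficients, and
note that $D_k\cdot C=0$ for $k\in S\setminus i$.
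\end{proof}

\subsection{The Hodge index argument}

\begin{prop}\label{prop:dichotomy}
Let $S\neq\emptyset$ and suppose that all proper substrata of $X_S$ are good. Then
$X_S$ is big or fibered. If no $X_{S\setminus k}$, $k\in S$, is big, then $X_S$ is
fibered.
\end{prop}

\begin{proof}
We use Notation~\ref{nota:nu}. If some $X_{S\setminus k}$ is big, then $\nu=d-1$.
Either $\zeta^d>0$, or Lemma~\ref{lem:semiample} applies.

Assume now that $m=d-1-\nu$ is positive. On the real Néron-Severi space of $P_S$,
consider the form
\[ Q(u,v)=u\cdot v\cdot\zeta^\nu\cdot H^{m-1}. \]
It is a limit of forms defined by ample classes, so by the Hodge index theorem it
has at most one positive eigenvalue. We have $Q(\zeta,B_k)=0$ for all $k$.

Call $k\in S$ maximal if $\zeta|_{B_k}$ has numerical dimension $\nu$. If $k$ is
not maximal, then $Q(\cdot,B_k)=0$. If $k$ is maximal, the general fiber $F_k$ of
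$\mu_{S\setminus k}$ has dimension $m$, and $Q(u,B_k)$ is a positive multiple of
$u\cdot H^{m-1}\cdot F_k$. By Proposition~\ref{prop:toric}, $F_k$ is toric, and
each of its invariant curves is a general fiber of some $\mu_{S'}$ with
$S'\subset S\setminus k$. By Lemma~\ref{lem:edges}, such a curve has the same
intersection numbers with the boundary components as some $C_i$, $i\in I\cap S$.
In particular $F_k$ meets $D_i$. So $B_i\cap B_k$ dominates
$\Proj R_{S\setminus k}$, and $i$ is maximal too. Thus $I\cap S$ contains a
maximal index.

Let $y=\sum_{k\in I\cap S}b_k\sigma_k$ be the point of the convex hull of these
weights which is closest to the origin. By Lemma~\ref{lem:halfspace} it is not
zero, so $(y,\sigma_i)\geq(y,y)>0$ for $i\in I\cap S$. After a small perturbation,
the $b_k$ are positive rational numbers and still $(y,\sigma_i)>0$. Put
$A=\sum_{k\in I\cap S}b_kD_k$. By \eqref{eq:cartan},
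\[ A\cdot C_i=\frac{2(y,\sigma_i)}{(\sigma_i,\sigma_i)}>0,
\qquad i\in I\cap S. \]
For maximal $k$, the class $A$ is therefore positive on all invariant curves of
$F_k$. It is then ample on $F_k$, and $Q(A,B_k)>0$. Summing, we obtain
\[ Q(A,A)>0, \qquad\qquad Q(A,\zeta)=0 . \]
The form $Q$ is negative semidefinite on the orthogonal of $A$, while
$Q(\zeta,\zeta)\geq0$. Hence $\zeta$ lies in the kernel of $Q$. In particular
$Q(\zeta,H)=0$, which is the hypothesis of Lemma~\ref{lem:semiample}.
\end{proof}

\begin{cor}\label{cor:independent}
The group $\Gamma$ generated by the $s_i$, $i\in I$, is finite, and the weights
$\sigma_i$, $i\in I$, are linearly independent.
\end{cor}

\begin{proof}
A fibered stratum is not big. Starting from the $X_{\{i\}}$ and using
Proposition~\ref{prop:dichotomy}, we see by induction that $X_S$ is fibered for
every nonempty $S\subset I$. In particular $R_\emptyset$ is finite over the image
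of $R_I$. This image is fixed by every $s_i$, so $\Gamma$ is finite.

Let $\Gamma$ act on the quotient of $\bigoplus_k\C e_k$ by
$\bigoplus_{k\notin I}\C e_k$. The image of $\lambda_i$ is not zero, since
$a_{ii}=2$. By \eqref{eq:reflection}, this representation has no nonzero invariant
vector. As $\Gamma$ is finite, it has no nonzero coinvariant either, which means
that the images of the $\lambda_i$ span it. So the matrix $(a_{ik})_{i,k\in I}$ is
invertible. By \eqref{eq:cartan}, so is the Gram matrix of the $\sigma_i$.
\end{proof}

\section{Construction of logarithmic vector fields}\label{sec:fields}

\subsection{The induction}

The invariants of $\Gamma$ in $V_\emptyset$ form the reductive Lie algebra
\[ \fg=\fg_0\oplus\bigoplus_{k\notin I}\C e_k . \]
A section of $E$ over a nonempty union of strata, with its reduced structure, is
called \emph{admissible} if its restriction to $Z$ lies in $\fg$.
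Theorem~\ref{thm:reduction} is the case $S=\{1,\dots,r\}$ of the following result.

\begin{prop}\label{prop:induction}
For every $S$:
\begin{enumerate}
\item the stratum $X_S$ is good;
\item if $S\neq\emptyset$, every admissible section over $\partial X_S$ extends to
$X_S$;
\item the admissible sections over $X_S$ generate $E|_{X_S}$.
\end{enumerate}
\end{prop}

For $S=\emptyset$, this follows from Lemma~\ref{lem:closed} and
Corollary~\ref{cor:independent}. Let $S\neq\emptyset$, and assume that the
proposition holds for all proper subsets of $S$.

Any admissible section over a proper substratum of $X_S$ extends to
$\partial X_S$. Indeed, add the missing strata $X_{S'}$ one at a time, in order of
increasing dimension. At each step, the scheme theoretic intersection of $X_{S'}$
with the union of the previous strata is $\partial X_{S'}$, and assertion (2) for
$S'$ applies. Together with (3), this shows that
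\begin{equation}\label{eq:boundary}
\text{the admissible sections over $\partial X_S$ generate $E|_{\partial X_S}$.}
\end{equation}
By Proposition~\ref{prop:dichotomy}, there are two cases.

\subsection{The fibered case}

Suppose that $X_S$ is fibered, so that (1) holds. Let $f$ be an admissible section
over $\partial X_S$, seen as a function on $\partial M_S$. By
\eqref{eq:canonical}, the ideal of $\partial M_S$ is isomorphic to the canonical
sheaf $\omega_{M_S}$. Since $W_S$ is affine, the obstruction to extending $f$ is a
section of $R^1\mu_{S*}\omega_{M_S}$. By Kollár's theorem
\cite[Theorem 2.1]{Kol86}, the higher direct images of the canonical sheaf of a
smooth variety under a surjective projective morphism are torsion free. It is
therefore enough to check that $f$ is constant on $\partial F$, for a general fiber
$F$.

If $\dim F\geq2$, this is clear, because the toric boundary $\partial F$ is
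connected and complete. If $F$ is a curve, we use the notation of
Proposition~\ref{prop:curve}. Over $X_{S\setminus i}$ we can write $f=g+c\lambda$,
with $g\in V_S$ and $c\in\C$. The restriction $g|_Z$ is fixed by $s_i$, because it
extends to $X_{\{i\}}$. So is $f|_Z$, by admissibility. But $\lambda|_Z=\lambda_i$
is not, hence $c=0$ and $f(p)=f(p')$.

Thus $f$ extends to a function on $M_S$, whose part of degree one is the required
section. This proves (2). Assertion (3) follows from \eqref{eq:boundary} and
Lemma~\ref{lem:horizontal}.

\subsection{The big case}

Suppose that $X_S$ is big. By \eqref{eq:canonical},
\begin{equation}\label{eq:adjoint}
\zeta-\partial P_S=K_{P_S}+(n+1)\zeta .
\end{equation}
Kawamata-Viehweg vanishing gives $H^1(P_S,\zeta-\partial P_S)=0$, and (2) follows.
As (3) implies (1), it remains to prove (3).

Let $\fg_S\subset V_S$ be the Lie algebra of admissible sections. It maps onto
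$\fg$. Let $\fb$ be the base ideal of the linear system $\fg_S$ on $P_S$, and $\Bs$
its zero locus. By \eqref{eq:boundary}, $\Bs$ is disjoint from $\partial P_S$.

The algebra $\fg_S$ is the preimage of the algebraic subalgebra $\fg$ under the
restriction $V_S\to V_\emptyset$, which comes from a homomorphism of algebraic
groups. So it is the Lie algebra of a connected linear algebraic group $G_S$
acting on the torus bundle $\hat X_S$. Let $G'$ be a Levi subgroup of $G_S$, and
$B'$ a Borel subgroup of $G'$.

\begin{lem}\label{lem:base}
The group $B'$ has finitely many orbits in $\Bs$. If $\Bs$ is not empty, it has
codimension $n$ in $P_S$.
\end{lem}

\begin{proof}
Since $\fg$ is the Lie algebra of a reductive group, the Lie algebra of $G'$ maps
onto $\fg$. By Lemma~\ref{lem:closed}, one of its Borel subalgebras generates $E$
at $z$, hence at a general point of $X_S$. So $B'$ has an open orbit in
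$\hat X_S$, which is a smooth spherical $G'$-variety. In particular $G'$ and $G_S$
have finitely many orbits in it.

Away from the boundary, $M_S$ is the quotient of $T^*\hat X_S$ by the structure
torus. The common zeros of $\fg_S$ come from the union of the conormal bundles of
the $G_S$-orbits. Each of these has codimension $\dim\hat X_S=n$, and this gives
the second assertion. The same union is contained in the union of the conormal
bundles of the $G'$-orbits. By a theorem of Panyushev \cite{Pan99}, the conormal
bundle of an orbit in a smooth spherical variety is spherical. It therefore
contains only finitely many $B'$-orbits.
\end{proof}

Suppose that $\Bs$ is not empty, and let $c$ be the log canonical threshold of
$\fb$. By Lemma~\ref{lem:base}, $c\leq n$. The log canonical centers of
$(P_S,\fb^c)$ are finite in number, hence $G_S$-stable, and they lie in $\Bs$.

Write $\zeta\sim_\Q A+N$, with $A$ ample and $N$ effective. Fix a common log
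resolution of $\fb$ and $N$. For small rational $\epsilon>0$, the pair
$(P_S,\epsilon N)$ is klt. Let $c_\epsilon\leq c$ be the log canonical threshold of
$\fb$ with respect to this pair. If $\epsilon$ is small enough, the divisors of the
resolution which compute $c_\epsilon$ are among those which compute $c$. Take $l>n$
general members $\Theta_1,\dots,\Theta_l$ of the system $\fg_S$, and set
\[ \Delta=\epsilon N+\frac{c_\epsilon}{l}(\Theta_1+\dots+\Theta_l). \]
The pair $(P_S,\Delta)$ is log canonical and not klt, and each of its log canonical
centers is a center of $(P_S,\fb^c)$. By \eqref{eq:adjoint}, the class
\[ (\zeta-\partial P_S)-(K_{P_S}+\Delta)\sim_\Q
(n+1-c_\epsilon-\epsilon)\zeta+\epsilon A \]
is ample.

Let $Y$ be a minimal log canonical center of $(P_S,\Delta)$. We use two results of
Ambro and Fujino on projective log canonical pairs
\cite[Theorems 9.1 and 11.1]{Fuj11}. First, a minimal center is normal. Second, if
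a Cartier divisor is the sum of the log canonical class and of an ample class,
then its sections over any center extend. Hence $Y$ is normal, and
\[ H^0(P_S,\zeta-\partial P_S)\longrightarrow
H^0(Y,\zeta-\partial P_S)=H^0(Y,\zeta) \]
is surjective. The last equality holds because $Y$ does not meet $\partial P_S$.

By Lemma~\ref{lem:base}, $Y$ is a projective spherical $G'$-variety. On such a
variety, every nef line bundle is globally generated \cite{Bri93,Per14}. We obtain
a section of $\zeta$ over $P_S$ which vanishes on $\partial P_S$ but not on $Y$. It
is zero over $Z$, so it is admissible. This contradicts $Y\subset\Bs$.

The proof of Proposition~\ref{prop:induction} is complete, and with it the proofs of
Theorems~\ref{thm:reduction} and~\ref{thm:main}. \qed

\subsection{Wonderful varieties}

\begin{proof}[Proof of Theorem~\ref{thm:wonderful}]
Suppose that the three numerical conditions hold. By \cite{JL26}, $Z$ is
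homogeneous, so the previous results apply. Let $W$ be the affinization of $E^*$.
It has dimension $\nu(X,D)+1=2n-r$, which is also the dimension of $W_\emptyset$.
The finite map $W_\emptyset\to W$ is therefore surjective, and
$H^0(X,E)\to V_\emptyset$ is injective.

No $X_{\{i\}}$ is big, since $W_{\{i\}}$ is finite over $W$. Hence
$I=\{1,\dots,r\}$ and $\fg=\fg_0$. The restriction to $Z$ of a global section is
fixed by $\Gamma$, and every element of $\fg$ extends by
Proposition~\ref{prop:induction}. So $H^0(X,E)=\fg_0$, and the semisimple group $G$
acts on $(X,D)$. Its Lie algebra generates $E$, so its orbits are the connected
manifolds $X_S\setminus\partial X_S$. Thus $X$ is wonderful.

The converse is classical. On a wonderful variety with $r$ boundary components, $E$
is generated by the Lie algebra of the group \cite{BB96}. The divisor $-(K_X+D)$ is
a combination of all the colors with positive coefficients, hence is ample (see
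\cite{Per14}). Finally the variety is spherical of rank $r$, so the image of the
moment map of its cotangent bundle has dimension $2n-r$ \cite{Kno90}.
\end{proof}

\section{Summary of examples}\label{sec:summary}

Table~\ref{tab:examples} lists the invariants of a few log homogeneous log Fano
pairs. We write $Q^m$ for a smooth quadric of dimension $m$. In the first line, the
boundary consists of $r\leq n$ hyperplanes in general position, and all strata are
big. The next two lines are wonderful varieties, for which all strata other than $Z$
are fibered. The last line is the following example, where both cases of the
induction occur.

\begin{exa}\label{exa:mixed}
Let $X$ be the blow-up of $\PP^4$ along a smooth quadric surface in the hyperplane at
infinity. Let $D_1\simeq\PP^3$ be the strict transform of this hyperplane, and $D_2$
the exceptional divisor. If $h$ is the hyperplane class, then $-(K_X+D)=4h-D_2$ is
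ample. The pair is log homogeneous under the group of similarities
$(\SO_4\times\C^*)\ltimes\C^4$. The moment map is generically injective on
$T^*\C^4$, so $X$ is big. The stratum $X_{\{2\}}=D_1$, whose boundary is a quadric,
is fibered. Here $I=\{2\}$: the field $e_1$ extends from $Z$ to $X$, and $e_2$ does
not.
\end{exa}

\begin{table}[ht]
\begin{equation*}
\begin{array}{cccccc}
\toprule
(X,D) & \dim X & Z & |I| & \Gamma & \nu(X,D)\\
\midrule
(\PP^n,\ r\text{ hyperplanes}) & n & \PP^{n-r} & 0 & 1 & 2n-1\\
(\PP^n,Q^{n-1}),\ n\geq2 & n & Q^{n-1} & 1 & \mathfrak S_2 & 2n-2\\
\text{complete conics} & 5 & \SL_3/B & 2 & \mathfrak S_3 & 7\\
\text{Example~\ref{exa:mixed}} & 4 & Q^2 & 1 & \mathfrak S_2 & 7\\
\bottomrule
\end{array}
\end{equation*}
\caption{Some log Fano pairs with nef logarithmic tangent bundle}
\label{tab:examples}
\end{table}

\end{document}
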